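# Exact Propagators for Reflectionless Potentials and Their Sharp Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the error-function formula for the propagator of a multi-soliton potential to all generalized reflectionless potentials, and show that it holds for no other bounded potential. We then determine the exact order of the continuous part of the propagator. Over all potentials with at most $N$ solitons and spectrum in $[-a^2,\infty)$, its largest value is comparable to $|t|^{-1/2}(1+\min\{N,a^2|t|\})^{1/4}$.

## 1 Introduction

Soliton potentials are the supersymmetric (Darboux) partners of the zero potential. They also generate a much larger family. If the number of solitons tends to infinity while the lowest level stays bounded, one obtains the generalized reflectionless potentials of Lundina and Marchenko [1, 2, 3]. These need not decay at infinity. They include infinite-soliton potentials [4], finite-gap potentials and models of soliton gases [5].

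Time evolution under $h=-\partial_x^2+V$ is described by the propagator $K(x,y;t)$, the kernel of $e^{-ith}$. Crandall [6] expressed it through error functions for $V=-N(N+1)/\cosh^2x$, and Jauslin [7] treated the one-soliton heat equation. Pupasov and Samsonov [8] obtained the one- and two-soliton propagators and conjectured an $N$-soliton formula, which was proved in [9]. Two questions arise. For which potentials does such a formula hold? And how large can the propagator be when there are many solitons?

The second question concerns the continuous part $K_c$, the kernel of $e^{-ith}\mathbf 1_{[0,\infty)}(h)$. For potentials with a finite first moment one has $|K_c|\le C_V|t|^{-1/2}$ [10, 11]. The constant $C_V$ depends on the potential, and these results give no control as solitons are added or moved apart. Estimates are also known for periodic potentials [12, 13], slowly decaying attractive potentials [14] and limit-periodic Jacobi matrices [15]. As far as we know, no estimate uniform over soliton potentials, or valid for all their limits, has been published.

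Let $\mathcal M_a$ be the set of real potentials for which $h$ has spectrum in $[-a^2,\infty)$ and is reflectionless on $(0,\infty)$. The latter means that the Weyl functions satisfy $m_+(E+i0)=-\overline{m_-(E+i0)}$ for almost all $E>0$. Let $\mathcal M_{a,N}\subset\mathcal M_a$ consist of the soliton potentials with at most $N$ levels, and put $\mathcal M_{a,\infty}=\mathcal M_a$. Write $d\rho_{xy}(E)$ for the kernel of the spectral measure of $h$. We prove three statements.

**(i)** *For $V\in\mathcal M_a$ and $t\ne0$, $\operatorname{Im}t\le0$,*

$$K(x,y;t)=\frac{e^{i(x-y)^2/4t}}{\sqrt{4\pi it}}+\frac12\int_{E<0}e^{-iEt}\,[\operatorname{erf}_+(b)+\operatorname{erf}_-(b)]\,d\rho_{xy}(E),\tag{1}$$

*where $b=\sqrt{-E}$ and $\operatorname{erf}_\pm(b)=\operatorname{erf}\big(b\sqrt{it}\pm\frac{x-y}{2\sqrt{it}}\big)$. Conversely, a bounded real potential satisfying (1) belongs to some $\mathcal M_a$.*

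**(ii)** *There are absolute constants $c,C>0$ such that, for all $a>0$, $0\le N\le\infty$ and real $t\neq0$,*

$$c\le\sup_{V\in\mathcal M_{a,N}}\ \sup_{x,y}\ \frac{|t|^{1/2}\,|K_c(x,y;t)|}{\big(1+\min\{N,a^2|t|\}\big)^{1/4}}\le C.\tag{2}$$

**(iii)** *For $V$ in a dense $G_\delta$ subset of $\mathcal M_a$, the resulting rate $t^{-1/4}$ cannot be improved: $\limsup_{t\to\infty}t^{1/4}\sup_{x,y}|K_c|>0$.*

The main result is (ii). Section 2 reviews soliton potentials. Section 3 derives (i) from [9] by a limiting argument. Section 4 proves the upper bound in (2). Section 5 treats particular cases, which give the lower bound and (iii). The Appendix contains two computations. The letter $C$ always denotes an absolute constant.

## 2 Soliton potentials and their limits

We first recall standard facts [16, 17]. An $N$-soliton potential is determined by distinct numbers $a_j>0$ and norming constants $c_j>0$. Put $e_j(x)=c_je^{-a_jx}$ and $B_{jl}=e_je_l/(a_j+a_l)$. The matrix $B$ is positive, and

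$$V=-2\,[\log\det(1+B)]'',\qquad \varphi=(1+B)^{-1}e.\tag{3}$$

The components $\varphi_j$ are the normalized eigenfunctions for the levels $-a_j^2$. The Jost solution of $h\psi=k^2\psi$ is

$$\psi(x,k)=e^{ikx}\Big(1-\sum_j\frac{e_j(x)\varphi_j(x)}{a_j-ik}\Big).\tag{4}$$

As $x\to-\infty$, $e^{-ikx}\psi$ tends to $1/S(k)$, where $S(k)=\prod_j(k+ia_j)/(k-ia_j)$. The Green function and the continuous part of the propagator are

$$G(x,y;k^2)=\frac{i}{2k}\psi(x,k)\psi(y,-k),\qquad x\ge y,\quad\operatorname{Im}k>0,\tag{5}$$

$$K_c(x,y;t)=\frac1{2\pi}\int_{-\infty}^\infty\psi(x,k)\overline{\psi(y,k)}\,e^{-ik^2t}\,dk.\tag{6}$$

The potential is even if

$$c_j^2=2a_j\prod_{l\ne j}\Big|\frac{a_j+a_l}{a_j-a_l}\Big|.\tag{7}$$

The function $u(x,k)=\psi(x,k)\psi(x,-k)$ is rational in $k^2$ and tends to $1$ at infinity. Reading off its residues from (5), we get

$$u(x,k)=1-\sum_j\frac{2a_j\varphi_j(x)^2}{k^2+a_j^2}.\tag{8}$$

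For $k>0$ we have $\operatorname{Im}(\psi'\bar\psi)=k$, so $u=|\psi|^2>0$. Therefore

$$0<u\le1,\qquad\partial_ku\ge0,\qquad\sum_j\frac{2\varphi_j(x)^2}{a_j}\le1.\tag{9}$$

By (8), the zeros of $u$ in the variable $k^2$ are real, and none is positive. Hence there are real numbers $\mu_j(x)$ with

$$\psi(x,k)=e^{ikx}\prod_j\frac{k-i\mu_j(x)}{k+ia_j}.\tag{10}$$

We also use the following theorem of Lundina and Marchenko [1, 2] (see [3] for the formulation in terms of $m_\pm$). The set $\mathcal M_a$ is compact under locally uniform convergence, its elements satisfy $-2a^2\le V\le0$, and the soliton potentials with all $a_j\le a$ are dense in it.

Finally, the substitution $V(x)\to\lambda^2V(\lambda x)$ acts by

$$a\to\lambda a,\qquad K_c(x,y;t)\to\lambda K_c(\lambda x,\lambda y;\lambda^2t).\tag{11}$$

## 3 Propagator for a reflectionless potential

For a soliton potential, $\rho_{xy}$ has mass $\varphi_j(x)\varphi_j(y)$ at $E=-a_j^2$. In this case (1) with $t>0$ is Theorem 5 of [9]. It extends to the other values of $t$ by conjugation and analyticity.

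Let $V_m\to V$ in $\mathcal M_a$. Then $h_m\to h$ in the strong resolvent sense. For fixed $z<-a^2$, the resolvent identity gives $G_m(\cdot,x;z)\to G(\cdot,x;z)$ in $L^2$. Now

$$\int F\,d\rho_{xy}=\big\langle G(\cdot,x;z),\,(h-z)^2F(h)\,G(\cdot,y;z)\big\rangle .$$

So these integrals converge for every continuous $F$ of compact support, and their limits are continuous in $(x,y)$. We also have $|\rho_{xy}|\le\frac12(\rho_{xx}+\rho_{yy})$. By (6) and (9), soliton potentials satisfy

$$\rho_{xx}\big([-a^2,0)\big)\le\frac a2,\qquad\rho_{xx}\big((-\varepsilon^2,\varepsilon^2)\big)\le\frac\varepsilon2+\frac\varepsilon\pi .$$

These bounds pass to all of $\mathcal M_a$. In particular, no mass accumulates at $E=0$, and $\int_{E<0}F\,d\rho_{xy}$ converges along $V_m$ for every $F$ continuous on $[-a^2,0]$.

Take the $V_m$ to be soliton potentials. The right-hand sides of (1) converge pointwise and are locally bounded in $(x,y)$, while $e^{-ith_m}\to e^{-ith}$ strongly. This proves (1) for every $V\in\mathcal M_a$. Since

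$$K_c=K-\int_{E<0}e^{-iEt}\,d\rho_{xy}(E),$$

we also see that *$K_c(x,y;t)$ is a continuous function of $V\in\mathcal M_a$* for fixed $x,y$ and $t\ne0$.

Conversely, let $V$ be bounded and satisfy (1). Put $x=y$ and $t=-i\tau$, and take the Laplace transform in $\tau$. The transform of $e^{b^2\tau}\operatorname{erf}(b\sqrt\tau)$ at $\kappa^2>b^2$ is $b/[\kappa(\kappa^2-b^2)]$. Setting $\kappa=-ik$ and continuing analytically, we obtain

$$G(x,x;k^2)=\frac i{2k}\Big(1-\int_{E<0}\frac{2b\,d\rho_{xx}(E)}{k^2+b^2}\Big).$$

So $G(x,x;E+i0)$ is purely imaginary for all $x$ and all $E>0$.

For almost all $E>0$, this function of $x$ has value $-1/(m_++m_-)$ and derivative $-(m_+-m_-)/(m_++m_-)$ at $x=0$. Hence $m_++m_-$ is imaginary and $m_+-m_-$ is real, which means $m_+=-\overline{m_-}$. This completes the proof of (i).

## 4 Decay of the propagator

We now prove the upper bound in (2). By the continuity just established, it suffices to consider an $N$-soliton potential with all $a_j\le a$. By (11), conjugation and symmetry, we may take $t=1$ and $r=x-y\ge0$. We must show that

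$$|K_c(x,y;1)|\le C\Lambda^{1/4},\qquad\Lambda=1+\min\{N,a^2\}.$$

For periodic operators, dispersion is governed by convexity properties of the quasi-momentum; see [15] for a potential-theoretic treatment. Here there is no quasi-momentum. We show instead that the phase accumulated between $y$ and $x$ is a concave function of the energy, up to an error that is bounded on every dyadic interval.

**The phase.** For $k>0$ write $\psi(x,k)\overline{\psi(y,k)}=Ae^{i\Theta}$. By (9), the amplitude $A=\sqrt{u(x,k)u(y,k)}$ is nondecreasing and at most $1$. The identity $\operatorname{Im}(\psi'/\psi)=k/u$ and formula (10) give two expressions for the phase:

$$\Theta=\int_y^x\frac{k\,d\xi}{u(\xi,k)}=kr+\sum_j\Big[\arctan\frac{\mu_j(y)}k-\arctan\frac{\mu_j(x)}k\Big].\tag{12}$$

The second expression shows that

$$|\partial_k\Theta-r|\le N/k.\tag{13}$$

For $k\ge2a$, (8) and (9) give $1-u\le a^2/(k^2+a^2)\le1/5$ and $0\le k\partial_ku\le2(1-u)$. So $\partial_k(k/u)=(u-k\partial_ku)/u^2$ lies in $[2/5,5/4]$, and the first expression gives

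$$2r/5\le\partial_k\Theta\le5r/4,\qquad k\ge2a.\tag{14}$$

By (12), $\Theta$ is analytic in $\operatorname{Re}k>0$. By (5), in the upper half-plane of $z=k^2$ we have

$$e^{2i\Theta}=\frac{\psi(x,k)\psi(y,-k)}{\psi(x,-k)\psi(y,k)}=\frac{G(x,y;z)^2}{G(x,x;z)\,G(y,y;z)}.\tag{15}$$

In this half-plane $\operatorname{Im}\Theta$ is the Poisson integral of its boundary values. Indeed, this holds for $\operatorname{Im}\sqrt z$, and the other terms of (12) have imaginary parts that are bounded apart from one logarithmic singularity each.

The boundary values vanish for $z>0$. Denote the value at $z=-s<0$ by $\gamma(s)=\gamma_+(s)-\gamma_-(s)$, split into positive and negative parts. Taking the normal derivative at $z=E>0$, we find

$$\frac{d\Theta}{dE}=T(E)-R(E),\qquad T=\frac1\pi\int_0^\infty\frac{\gamma_+(s)\,ds}{(E+s)^2},\qquad R=\frac1\pi\int_0^\infty\frac{\gamma_-(s)\,ds}{(E+s)^2}.\tag{16}$$

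The function $T$ is nonnegative, nonincreasing and convex. The key point is that $R$ obeys a bound independent of the potential and of $x,y$:

$$0\le R(E)\le7/E.\tag{17}$$

**Proof of (17).** Fix $E>0$ and put $z_0=iE$. We first bound $|e^{i\Theta}|$ at $z_0$.

The current $j(\xi,k)=\operatorname{Im}(\psi'\bar\psi)$ satisfies $\partial_\xi j=-\operatorname{Im}(k^2)|\psi|^2$. For $k$ in the first quadrant, it decreases in $\xi$ and vanishes at $+\infty$. For $k$ in the fourth quadrant, it increases and vanishes at $-\infty$. For $k>0$ it equals $k$. Hence

$$p(\xi,k)=j/|\psi|^2=\operatorname{Im}(\psi'/\psi)$$

is a positive harmonic function in $\operatorname{Re}k>0$.

Take $k=\sqrt E\,e^{i\pi/4}$. Harnack's inequality in the half-plane bounds $p(\xi,k)/p(\xi,\bar k)$ and its reciprocal by

$$\frac{1+\sin(\pi/4)}{1-\sin(\pi/4)}=(1+\sqrt2)^2.$$

Since $\psi(\xi,-k)=\overline{\psi(\xi,\bar k)}$, formula (15) and the monotonicity of the current give

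$$|e^{i\Theta}|^4=\Big|\frac{\psi(x,k)}{\psi(y,k)}\Big|^2\Big|\frac{\psi(y,\bar k)}{\psi(x,\bar k)}\Big|^2\le\frac{p(y,k)}{p(x,k)}\,\frac{p(x,\bar k)}{p(y,\bar k)}\le(1+\sqrt2)^4.\tag{18}$$

Next let $d\omega=E\,d\lambda/[\pi(\lambda^2+E^2)]$ be the harmonic measure at $z_0$. If $F$ is a Herglotz function, that is, $F$ maps the upper half-plane analytically into itself, then Kolmogorov's inequality holds:

$$\int|F|^{1/2}d\omega\le\sqrt2\,|F(z_0)|^{1/2}.\tag{19}$$

This follows from Fatou's lemma, because $\operatorname{Re}(-iF)^{1/2}$ is harmonic and at least $|F|^{1/2}/\sqrt2$.

Choose $\alpha,\beta>0$ so that $g_1=\alpha^2G(x,x;z)$ and $g_2=\beta^2G(y,y;z)$ have modulus $1$ at $z_0$. Put $g=\alpha\beta G(x,y;z)$. By (15) and (18), $|g(z_0)|\le1+\sqrt2$.

The functions $g_1$, $g_2$, $-1/g_1$, $-1/g_2$ are Herglotz. So is $F=g_1+g_2+2g$, which is the quadratic form of the resolvent on $\alpha\delta_x+\beta\delta_y$. Moreover $|F(z_0)|<7$. From (15) and $\log^+X\le X^{1/2}$ we get, on the real axis,

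$$\gamma_-=\log^+\frac{|g|}{|g_1g_2|^{1/2}}\le\frac{|F|^{1/2}+|g_1|^{1/2}+|g_2|^{1/2}}{\sqrt2}+\frac{|g_1|^{-1/2}+|g_2|^{-1/2}}2.$$

By (19), $\int\gamma_-\,d\omega\le\sqrt7+2+\sqrt2<7$. Since $(E+s)^2\ge E^2+s^2$, this proves (17).

**Stationary points.** Use (13) if $N\le a^2$, and (14) otherwise. Together with (16) and (17), they give

$$\frac r{5\sqrt E}-\frac\Lambda E\le T(E)\le\frac r{\sqrt E}+\frac{8\Lambda}E,\qquad E\ge4\Lambda.\tag{20}$$

Let $J=\{E>0:\frac12\le T(E)\le2\}$, which is an interval or empty. For $E\in J$ put $E_1=4(E+\Lambda)$. Then $T(E_1)\le2$, so the lower bound in (20) gives $r/\sqrt{E_1}<12$. The upper bound now gives $T(10^4E_1)\le\frac14$. By convexity of $T$, we conclude that for all $E\in J$

$$-T'(E)\ge\frac1{16\cdot10^4\,(E+\Lambda)},\qquad J\subset\big(0,\,4\cdot10^4(E+\Lambda)\big).\tag{21}$$

**Summation.** By (6),

$$K_c(x,y;1)=\frac1{4\pi}\sum_\pm\int_0^\infty AE^{-1/2}e^{i(\pm\Theta-E)}\,dE.$$

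The range $E\le\Lambda^{1/2}$ contributes at most $C\Lambda^{1/4}$. Split the remaining range into blocks $[D,2D]$ with $D=2^m\Lambda^{1/2}$, $m\ge0$. On such a block the integrand is $w_\pm e^{i\Phi_\pm}$, where

$$\Phi_\pm'=\pm T-1,\qquad w_\pm=AE^{-1/2}\exp\Big(\mp i\int_D^ER\Big).$$

By (17) and the monotonicity of $A$, the supremum and the total variation of $w_\pm$ on the block are at most $CD^{-1/2}$.

We apply van der Corput's lemma [18, Ch. VIII]. The integral of $e^{i\Phi}$ over any interval is at most $C/\nu$ if $\Phi'$ is monotone and $|\Phi'|\ge\nu$. It is at most $C/\sqrt\nu$ if $|\Phi''|\ge\nu$.

For the lower sign everywhere, and for the upper sign outside $J$, the derivative $\Phi_\pm'$ is monotone and $|\Phi_\pm'|\ge\frac12$. These parts contribute $CD^{-1/2}$ per block, and their sum is at most $C$.

By (21), the part of a block inside $J$ contributes at most $CD^{-1/2}(D+\Lambda)^{1/2}$. Summing over the blocks with $D<\Lambda$ gives a geometric series bounded by $C\Lambda^{1/4}$. By the inclusion in (21), only a bounded number of blocks with $D\ge\Lambda$ meet $J$, and each contributes at most $C$.

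The same estimates hold for the integral truncated at any energy, uniformly in the truncation. Thus $|K_c(x,y;1)|\le C\Lambda^{1/4}$, which is the upper bound in (2).

## 5 Particular cases

For an infinite-soliton potential with summable $a_j$, the integral in (1) is a series over the levels. For a finite-gap potential whose last band contains $(0,\infty)$, it is an integral over the negative parts of the bands. We now turn to the cases that show the estimate is sharp.

**A transparent square well.** Reflectionless approximations to a square well appear in [19]. For $n\ge2$, let $W_n$ be the even soliton potential with norming constants (7) and

$$a_j=\sqrt{1-q_j^2},\qquad q_j=j/n,\qquad j=1,\dots,n-1.$$

It imitates a well of depth $1$ and width $\pi n$. Slow particles cross such a well in almost the same time, so a wave packet can emerge without having spread.

In the Appendix we prove that

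$$c_j^2\le\frac{1-a_j}{2\pi na_j}\,e^{\pi na_j},\tag{22}$$

and that, for $k>0$,

$$\arg S(k)=\pi n\big(\sqrt{1+k^2}-k\big)-\arctan\frac1k-\varepsilon(k),\qquad0\le\varepsilon(k)\le\frac{\sqrt{2/n}}k.\tag{23}$$

Let $\ell>0$ and $x\ge\pi n/2+\ell$. With $b=\sqrt{1-q^2}$, the function $(1-b)e^{-2b\ell}/b$ increases with $q$. So (22) gives

$$|e(x)|^2\le\frac1{2\pi}\int_0^1\frac{1-b}b\,e^{-2b\ell}\,dq=\frac1{2\pi}\int_0^1\sqrt{\frac{1-b}{1+b}}\;e^{-2b\ell}\,db\le\frac1{4\pi\ell}.$$

Since $B$ is positive, (3) gives $|\varphi|\le|e|$ in the Euclidean norm. Then (4) yields

$$|\psi(x,k)-e^{ikx}|\le\frac1{4\pi\ell k},\qquad x\ge\frac{\pi n}2+\ell,\quad k>0.\tag{24}$$

Fix a real even smooth function $\chi$ supported in $[-1,1]$ with $\|\chi\|_2=1$. Its transform $\hat\chi(s)=\int e^{isx}\chi\,dx$ is real. For $0<\delta\le1/8$ and $n\ge\delta^{-8}$, put

$$k_0=\delta n^{-1/4},\qquad\ell=\frac1{\delta k_0},\qquad x_0=\frac{\pi n}2+2\ell,\qquad t_n=\frac{\pi n}2+\frac{2\ell}{k_0}.$$

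Then $n\le t_n\le2n$. Consider the packet

$$f(x)=\ell^{-1/2}e^{-ik_0x}\chi\big((x-x_0)/\ell\big).$$

It satisfies $\|f\|_2=1$ and $\|f\|_1^2\le2\ell$, and (24) holds on its support.

Because $W_n$ is even, $\overline{\psi(-y,k)}=S(k)\psi(y,k)$ for real $k$. Setting $U(k)=\int\psi(x,k)f(x)\,dx$, we obtain from (6)

$$Q:=\iint K_c(x,-y;t_n)f(x)f(y)\,dx\,dy=\frac1{2\pi}\int S(k)U(k)^2e^{-ik^2t_n}\,dk.$$

Put $s=\ell(k-k_0)$, and let $I$ be the set of $k$ with $|s|\le\delta^{-1/3}$. Then $I\subset[k_0/2,2k_0]$. Below, $o(1)$ refers to $\delta\to0$, uniformly in $n\ge\delta^{-8}$.

By (24), on $I$ the function $U$ differs by at most $\delta\sqrt\ell$ from

$$U_0(k)=\sqrt\ell\,e^{i(k-k_0)x_0}\hat\chi(s).$$

Hence $\int_I|U-U_0|^2dk\le2\delta^{5/3}$. Also $\int_I|U_0|^2dk=2\pi-o(1)$. Bessel's inequality gives $\int|U|^2dk\le2\pi$, so the complement of $I$ contributes $o(1)$ to $Q$. Therefore

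$$Q=\frac1{2\pi}\int_I\ell\,\hat\chi(s)^2e^{i\vartheta(k)}\,dk+o(1),\qquad\vartheta=\arg S+2(k-k_0)x_0-k^2t_n.$$

By (23), up to a constant independent of $k$,

$$\vartheta=\pi n\Big(\sqrt{1+k^2}-1-\frac{k^2}2\Big)-2\delta s^2+\arctan k-\varepsilon(k).$$

On $I$ the four terms are $O(\delta^4)$, $O(\delta^{1/3})$, $O(\delta)$ and $O(\delta)$ respectively. Thus $|Q|=1-o(1)$.

Fix $\delta$ so small that $|Q|\ge\frac12$ for all $n\ge n_0:=\lceil\delta^{-8}\rceil$. Then

$$\sup_{x,y}|K_c(x,y;t_n)|\ge\frac1{2\|f\|_1^2}\ge\frac{\delta^2}4\,n^{-1/4}.\tag{25}$$

Now let $a$, $N$ and $t>0$ be given, and put $n=\lfloor\min\{N,a^2t/2\}\rfloor$. If $n<n_0$, the lower bound in (2) is supplied by $V=0$. Otherwise rescale $W_n$ by (11) with $\lambda^2=t_n/t\le a^2$. The rescaled potential lies in $\mathcal M_{a,N}$, and (25) gives

$$t^{1/2}\sup_{x,y}|K_c(x,y;t)|\ge\frac{\delta^2}4\,n^{1/4}.$$

Negative $t$ follows by conjugation. This completes the proof of (ii).

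**A generic reflectionless potential.** By scaling, take $a=1$. Let $\mathcal U_m$ be the set of $V\in\mathcal M_1$ such that $t^{1/4}|K_c(x,y;t)|>\delta^2/8$ for some $x,y$ and some $t>m$. This set is translation invariant, and it is open by Section 3. By (25), it contains $W_n$ for large $n$. Fix such an $n$.

To see that $\mathcal U_m$ is dense, take any soliton potential $V\in\mathcal M_1$. After a small perturbation, it has no level in common with $W_n$. Form the soliton potential $V_d$ having both sets of levels, with norming constants chosen as follows:

- for a level $a_l$ of $W_n$, multiply the norming constant by $e^{a_ld}$;
- for a level $a_j$ of $V$, multiply it by $\prod_l|(a_j+a_l)/(a_j-a_l)|$, the product running over the levels of $W_n$.

Expanding in principal minors gives

$$\det(1+B)=\sum_P\ \prod_{j\in P}\frac{e_j^2}{2a_j}\prod_{j<l,\ j,l\in P}\Big(\frac{a_j-a_l}{a_j+a_l}\Big)^2,$$

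where $P$ runs over all subsets of levels. Let $d\to\infty$. For bounded $x$, the dominant subsets are those containing every level of $W_n$, and so $V_d\to V$. For bounded $x-d$, they are those containing no level of $V$, and so $V_d(\cdot+d)\to W_n$. Both limits are locally uniform.

Hence $V_d\in\mathcal U_m$ for large $d$, and $\mathcal U_m$ is dense. By Baire's theorem, $\bigcap_m\mathcal U_m$ is a dense $G_\delta$ set, which proves (iii).

## 6 Conclusion

Among bounded potentials, the error-function form of the propagator characterizes those that are reflectionless on the positive half-axis. For $N$ solitons, the best constant in the estimate $|K_c|\le\text{const}\cdot|t|^{-1/2}$, taken over all amplitudes and positions, grows exactly like $N^{1/4}$. For every potential in $\mathcal M_a$ one has

$$|K_c(x,y;t)|\le C\big(|t|^{-1/2}+a^{1/2}|t|^{-1/4}\big),$$

and the exponent $1/4$ is optimal for a generic potential of this class. We have not tried to optimize the absolute constants.

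## A Appendix

**Proof of (22).** Since $a_j^2-a_l^2=q_l^2-q_j^2$, formula (7) can be written as

$$c_j^2=\frac{\prod_{l=1}^{n-1}(a_j+a_l)^2}{2a_j\prod_{l\ne j}|q_j^2-q_l^2|}.$$

For $0\le b\le1$ and $v=\sqrt{1-b^2}$, define

$$L(b)=\int_0^1\log\big(b+\sqrt{1-q^2}\big)\,dq=\frac{\pi b}2-1+\frac{(1+v)\log(1+v)+(1-v)\log(1-v)}2.$$

The two expressions agree because both equal $\log2-1$ at $b=0$ and both have derivative $\pi/2-(b/v)\operatorname{artanh}v$.

The integrand is concave in $q$, so the trapezoidal rule underestimates the integral. This gives

$$\prod_{l=1}^{n-1}(a_j+a_l)^2\le\frac{e^{2nL(a_j)}}{a_j(1+a_j)}.$$

The other product can be evaluated exactly. Using $m!\ge\sqrt{2\pi m}\,(m/e)^m$, we get

$$\prod_{l\ne j}|q_j^2-q_l^2|=n^{4-2n}\,\frac{(n-j)!\,(n+j)!}{2j^2(n^2-j^2)}\ge\frac{\pi n}{q_j^2a_j}\,e^{2nL(a_j)-\pi na_j}.$$

Dividing, and using $q_j^2=1-a_j^2$, we obtain (22).

**Proof of (23).** We have $\arg S(k)=2\sum_{j=1}^{n-1}\eta(q_j)$, where $\eta(q)=\arctan(\sqrt{1-q^2}/k)$. Differentiation in $k$, together with the limit $k\to\infty$, shows that

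$$\int_0^1\eta\,dq=\frac\pi2\big(\sqrt{1+k^2}-k\big).$$

The function $\eta$ is concave and decreasing, with $\eta(0)=\arctan(1/k)$ and $\eta(1)=0$. So $\varepsilon(k)$ is $2n$ times the error of the trapezoidal rule, and it is nonnegative.

Let $\sigma_j$ be the slope of the chord over $[q_{j-1},q_j]$, where $q_0=0$ and $q_n=1$, and put $\sigma_0=0$. On this interval the graph of $\eta$ lies above the chord and below the line of slope $\sigma_{j-1}$ through the chord's left endpoint. The error on the interval is therefore at most $(\sigma_{j-1}-\sigma_j)/(2n^2)$. These bounds telescope, and

$$\varepsilon(k)\le-\frac{\sigma_n}n=\eta(q_{n-1})\le\frac{a_{n-1}}k\le\frac{\sqrt{2/n}}k.$$

## References

1. Lundina D.S., Compactness of the set of reflectionless potentials, *Teor. Funktsii Funktsional. Anal. i Prilozhen.* 44 (1985), 57–66.
2. Marchenko V.A., The Cauchy problem for the KdV equation with nondecreasing initial data, in *What is Integrability?*, Springer, 1991, 273–318.
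3. Hur I., McBride M., Remling C., The Marchenko representation of reflectionless Jacobi and Schrödinger operators, arXiv:1401.7704.
4. Gesztesy F., Karwowski W., Zhao Z., New types of soliton solutions, arXiv:math/9210215.
5. Rybkin A., Continuous binary Darboux transformation as an abstract framework for KdV soliton gases, arXiv:2512.12495.
6. Crandall R.E., Exact propagator for reflectionless potentials, *J. Phys. A* 16 (1983), 3005.
7. Jauslin H.R., Exact propagator and eigenfunctions for multistable models with arbitrarily prescribed $N$ lowest eigenvalues, *J. Phys. A* 21 (1988), 2337.
8. Pupasov A.M., Samsonov B.F., Exact propagators for soliton potentials, *SIGMA* 1 (2005), 020.
9. Pupasov A.M., Samsonov B.F., Günther U., Exact propagators for SUSY partners, *J. Phys. A* 40 (2007), 10557–10587, arXiv:math-ph/0702088.
10. Goldberg M., Schlag W., Dispersive estimates for Schrödinger operators in dimensions one and three, *Comm. Math. Phys.* 251 (2004), 157–178.
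11. Egorova I., Kopylova E., Marchenko V., Teschl G., Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited, arXiv:1411.0021.
12. Cai K., Dispersion for Schrödinger operators with one-gap periodic potentials on $\mathbb R^1$, arXiv:math-ph/0411002.
13. Cuccagna S., Dispersion for Schrödinger equation with periodic potential in 1D, *Comm. Partial Differential Equations* 33 (2008), 2064–2095.
14. Hoshiya A., Taira K., Dispersive estimates for Schrödinger operators with negative Coulomb-like potentials in one dimension, arXiv:2603.29731.
15. Black A., Damanik D., Fillman J., Young G., Dispersive estimates for limit-periodic Schrödinger operators, arXiv:2611.31497.
16. Kay I., Moses H.E., Reflectionless transmission through dielectrics and scattering potentials, *J. Appl. Phys.* 27 (1956), 1503–1508.
17. Deift P., Trubowitz E., Inverse scattering on the line, *Comm. Pure Appl. Math.* 32 (1979), 121–251.
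18. Stein E.M., *Harmonic Analysis*, Princeton University Press, 1993.
19. Thacker H.B., Quigg C., Rosner J.L., Inverse scattering problem for quarkonium systems. I, *Phys. Rev. D* 18 (1978), 274.
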